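# Classical limit and exponential noise enhancement of multi-photon interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engineered intensity noise was recently shown to raise the visibility of three-photon interference with classical light to about 0.61. We determine how large the visibility can be when both the circuit and the statistics are arbitrary. For phase-randomized classical light in an $N$-port circuit, the maximum is exactly $1-2^{1-N}$ for $N=3$ and for all sufficiently large $N$, which extends the 50% Hong-Ou-Mandel limit. For the remaining $N$, its distance from unity is fixed within a factor of two. Correlated on-off modulation attains $1-2^{1-N}$, that is, 3/4 for three ports. Independent and identical modulation reaches the same exponential rate, which stable lasers and thermal sources of equal intensity cannot do in any lossless circuit. Noise also gives an exponential advantage in almost all large circuits.

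*Introduction. –* In Hong-Ou-Mandel (HOM) interference [1], classical fields with independent random phases cannot produce a visibility above 1/2 [2]. Stable lasers reach this value, and independent intensity noise lowers it.

Ikuta [3] found that noise acts differently for three photons. In the three-port discrete Fourier transform (DFT) with independent and identical inputs, an on-off modulated laser gives the visibility $(19-\sqrt{109})/14\simeq0.61$. This is the classical optimum in that setting, and it exceeds the laser value 5/9. Larger circuits and asymmetric inputs were left open.

Other classical limits in multi-photon interferometry concern averaged pair correlations [4], the delay dependence of third-order correlations in the three-port DFT [5], and Mach-Zehnder fringes [6]. To our knowledge, the limit on the $N$-fold coincidence visibility over all circuits has not been determined for any $N\ge3$.

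In this paper, we determine that limit for $N=3$ and for all large $N$. We then return to the independent and identical inputs of Ref. [3]. We find the optimal exponential rate for such inputs and show that the advantage of noise grows exponentially with $N$. Complete proofs are given in the Supplemental Material (Secs. S1–S7).

*Framework for classical inputs. –* Let $U=(u_{kj})$ be the $N\times N$ transfer matrix. Input $j$ has amplitude $a_j=\sqrt{I_j}\,z_j$. The phase factors $z_j$ are uniform on the unit circle, independent of each other, and independent of the intensities. Without an assumption on the phases, classical light can reach unit visibility [7]. The intensities may have any joint distribution.

The coincidence probabilities for indistinguishable and distinguishable inputs, as defined in Ref. [3], are

$$
P^{\rm id}=\Big\langle\prod_k\Big|\sum_j u_{kj}a_j\Big|^2\Big\rangle,\qquad
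P^{\rm dist}=\Big\langle\prod_k\sum_j|u_{kj}|^2I_j\Big\rangle. \tag{1}
$$

We assume $0<P^{\rm dist}<\infty$ and write the visibility as

$$
V^{(N)}=1-\eta,\qquad \eta=P^{\rm id}/P^{\rm dist}. \tag{2}
$$

At fixed intensities, output $k$ is a linear form $\ell_k=\sum_jw_{kj}z_j$ with $w_{kj}=u_{kj}\sqrt{I_j}$. Let $\|f\|^2$ be the phase average of $|f|^2$. For a polynomial in the $z_j$ and $z_j^{-1}$, this is the sum of the squared moduli of the coefficients. The two probabilities are the intensity averages of $\|\prod_k\ell_k\|^2$ and $\prod_k\|\ell_k\|^2$. An inequality between these two quantities therefore covers all circuits and all statistics at once.

*Two-photon limit. –* For $\|\ell_1\|=\|\ell_2\|=1$, put $y_j=w_{1j}\bar w_{2j}$. Then $|y_1|+|y_2|\le1$, so

$$
\|\ell_1\ell_2\|^2=1+2\,{\rm Re}(y_1\bar y_2)\ge\tfrac12 .
$$

This is the known bound $V^{(2)}\le1/2$.

*Classical limit in $N$-port circuits. –* Our main result is that there is an absolute constant $N_0$ such that all complex linear forms satisfy

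$$
\Big\|\prod_{k=1}^N\ell_k\Big\|^2\ge2^{1-N}\prod_{k=1}^N\|\ell_k\|^2
\qquad(N=3\ \text{or}\ N\ge N_0). \tag{3}
$$

For these $N$, every circuit, lossless or lossy, and every classical input of the above form obey

$$
\boxed{V^{(N)}\le1-2^{1-N}.} \tag{4}
$$

The right-hand side is attained for every $N\geq2$. Take the DFT, $u_{kj}=\omega^{kj}/\sqrt N$ with $\omega=e^{2\pi i/N}$. In each shot, switch on two cyclically adjacent inputs with equal intensities. We use the identity behind classical phase super-resolution [8],

$$
\prod_{k=1}^N(z+\omega^kz')=z^N-(-z')^N. \tag{5}
$$

Its squared norm is 2, which gives $\eta=2/2^N$. If the pair is chosen uniformly at random, all ports carry the same on-off light with $g^{(2)}=N/2$, and the noise is correlated between ports.

This also explains the value 0.61. In the three-port DFT, shots with one, two and three active inputs have $\eta=1$, $1/4$ and $4/9$, respectively. Independent modulation mixes the three kinds of shots. Correlated modulation keeps only the second and gives $V^{(3)}=3/4$. By Eq. (4), no other circuit or classical source does better.

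For $N=3$, Eq. (3) follows from an algebraic identity (Sec. S1). For large $N$, we build on two known inequalities. The first is the sharp Khinchin inequality $\langle\ln|\ell|^2\rangle\ge\ln(\|\ell\|^2/2)$ [9,10]. With Jensen's inequality, it immediately gives

$$
V^{(N)}\le1-2^{-N}\qquad\text{for every }N. \tag{6}
$$

The second is Gonçalves' inequality for polynomials in one variable [11], which supplies the missing factor of two when only two inputs are active.

The difficulty is to retain that factor when many inputs are active and different outputs see different inputs. We prove a stability version of the first inequality (Sec. S2). It shows that, in a hypothetical violation of Eq. (3), almost every output is close to a balanced superposition of two inputs. We then prove a version of the second inequality that tolerates the remaining outputs and has a positive remainder (Sec. S3). Together they exclude the violation (Sec. S4).

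A visibility above these limits witnesses nonclassical light without any characterization of $U$. For example, single photons give $V^{(N)}=1$ in the DFT with even $N$ [12]. Equation (6) thus confirms the return of the quantum advantage at $N=4$ suggested in Ref. [3].

*Exponential enhancement by independent noise. –* We now adopt all the assumptions of Ref. [3]: $U$ is unitary, and the inputs are independent and identically distributed. For stable lasers and thermal light, **every** unitary circuit satisfies (Sec. S5)

$$
\eta_{\rm laser}\ge\sigma^{-N}=(0.601\ldots)^N,\qquad
\eta_{\rm thermal}\ge(e/4)^N=(0.679\ldots)^N, \tag{7}
$$

where $\ln\sigma=\sum_{r\ge2}2^{-r}\ln r=0.5078\ldots$.

Now switch each laser on independently with probability $p$, so that $g^{(2)}=1/p$. Section S6 gives an explicit unitary circuit and a value of $p$ for which

$$
\eta_{\rm on\text{-}off}\le2^{-N+O(\sqrt N)}. \tag{8}
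$$

Equations (6) and (8) determine the optimal rate:

$$
\lim_{N\to\infty}\big(\inf\eta\big)^{1/N}=\tfrac12, \tag{9}
$$

where the infimum runs over unitary circuits and independent, identical classical inputs. Hence on-off noise suppresses the normalized coincidences by a factor of at least $1.2^N$ more than stable lasers for large $N$, even when the lasers are given their own best circuit.

The advantage does not require a special circuit or a diverging $g^{(2)}$. Let $\gamma$ be Euler's constant. For each $\lambda>e^{-\gamma}=0.561\ldots$, there is a $p>0$, independent of $N$, such that (Sec. S7)

$$
\Pr_U\big(\eta_{\rm on\text{-}off}\le\lambda^N\big)\to1\qquad(N\to\infty) \tag{10}
$$

for Haar-random $U$. Taking $\lambda=0.57$ and comparing with Eq. (7), one fixed noisy source outperforms laser and thermal light exponentially in almost all large circuits.

*Conclusion. –* The classical 50% limit of HOM interference extends to $1-2^{1-N}$ for $N=3$ and all large $N$, and correlated intensity noise attains it. Independent noise attains the same exponential rate, which stable lasers and thermal sources of equal intensity cannot reach.

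Two limitations remain. We have not proved Eq. (4) for $4\le N<N_0$, and our argument gives a very large $N_0$, which we have not evaluated. In that range the maximum lies between $1-2^{1-N}$ and $1-2^{-N}$, and we conjecture the former. In addition, Eqs. (8) and (10) are asymptotic and use small duty cycles. The scheme based on Eq. (5) works at every $N$.

---

# Supplemental Material

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $x_+=\max(x,0)$. We repeatedly use Jensen's formula: for $t$ uniform on the unit circle,

$$
\langle\ln|A+Bt|\rangle_t=\ln\max(|A|,|B|). \tag{S1}
$$

## S1. Classical limit for $N=3$

For a permutation $\pi$, put $w_\pi=\prod_kw_{k\pi(k)}$. Let $E$ and $O$ be the sums of $w_\pi$ over even and odd permutations, and put $s=E+O$ and $d=E-O$. For $i\ne j$, let $C_{ij}$ be the coefficient of $z_i^2z_j$ in $\ell_1\ell_2\ell_3$. Define

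$$
A=\sum_j|w_{1j}w_{2j}w_{3j}|^2,\qquad B=\sum_{i\ne j}|C_{ij}|^2,
$$

$$
B'=\sum_{i\ne j}\sum_k|w_{kj}|^2\prod_{l\ne k}|w_{li}|^2,\qquad T=\sum_\pi|w_\pi|^2 .
$$

Then $R:=\|\ell_1\ell_2\ell_3\|^2=A+B+|s|^2$, while $\prod_k\|\ell_k\|^2=A+B'+T$.

Conjugating one factor $\ell_k$ leaves $R$ unchanged. In the resulting product, keep only the monomials $z_i^2\bar z_j$ and $z_iz_{i'}\bar z_j$ with distinct indices. The coefficient of the latter has modulus $|e_{kj}+o_{kj}|$, where $e_{kj}$ and $o_{kj}$ are the even and the odd $w_\pi$ with $\pi(k)=j$. As $(k,j)$ varies, each of the nine even-odd pairs occurs once. Summing over $k$ gives

$$
3R\ge B'+3T+2\,{\rm Re}(E\bar O).
$$

Since $2\,{\rm Re}(E\bar O)=(|s|^2-|d|^2)/2$, we obtain

$$
4R-\prod_k\|\ell_k\|^2\ge B+\tfrac32|s|^2+2T-\tfrac12|d|^2. \tag{S2}
$$

For $\{i,i',j\}=\{1,2,3\}$, direct multiplication gives

$$
C_{ij}C_{i'j}=\sum_{k<l}(e_{kj}e_{lj}+o_{kj}o_{lj})+\sum_ke_{kj}o_{kj}.
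$$

Summing over $j$,

$$
2(C_{21}C_{31}+C_{12}C_{32}+C_{13}C_{23})=2s^2+d^2-3\sum_\pi w_\pi^2 .
$$

The left side has modulus at most $B$, so $|d|^2\le B+2|s|^2+3T$. The right side of Eq. (S2) is therefore at least $(B+|s|^2+T)/2\ge0$. This proves Eq. (3) for $N=3$.

## S2. Mean logarithmic intensity at one output

Let $\ell=\sum_jw_jz_j$ with $\|\ell\|=1$. Order the weights $x_j=|w_j|^2$ so that $x_1\ge x_2\ge\cdots$, and define

$$
\delta=\langle\ln(2|\ell|^2)\rangle,\qquad\Delta=\sqrt{1-4x_1x_2}.
$$

Thus $\Delta=0$ exactly for a balanced superposition of two inputs.

**Lemma 1.** $\delta\ge c\Delta$.

We first record a standard estimate. For $Z=c_0+\sum_{i<j}{\rm Re}(c_{ij}z_i\bar z_j)$ with $c_0\ge0$,

$$
\Pr(Z\ge c_1\|Z\|)\ge c_1,\qquad c_1=72^{-2}. \tag{S3}
$$

To see this, multiply the $z_j$ by independent random signs, which leaves their distribution unchanged. For fixed $z$, the second moment over the signs is at most $2\|Z\|^2$. Bonami's inequality [13] states that $\langle f^4\rangle\le81\langle f^2\rangle^2$ for a real polynomial of degree two in random signs. Hence $\langle Z^4\rangle\le324\|Z\|^4$. Hölder's inequality gives $\langle|Z|\rangle\ge\|Z\|/18$, so $\langle Z_+\rangle\ge\|Z\|/36$. Equation (S3) follows from $\langle Z_+\rangle\le\|Z\|/72+\|Z\|\Pr(Z\ge\|Z\|/72)^{1/2}$.

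*Proof of Lemma 1.* Put $m=1-2x_1$.

*Step 1: if $m\ge0$, then $\delta\ge0.06\,m^2$.* We use the Fourier method of Refs. [9,10]. For $u>0$,

$$
\ln u^2=-\gamma+2\int_0^\infty\big[e^{-t^2/4}-J_0(ut)\big]\frac{dt}{t}.
$$

The integral of the absolute value is $O(1+|\ln u|)$, so we may set $u=|\ell|$ and average. By independence and the weighted arithmetic-geometric mean (AM-GM) inequality,

$$
\langle J_0(|\ell|t)\rangle=\prod_jJ_0(\sqrt{x_j}\,t)\le\sum_jx_j|J_0(\sqrt{x_j}\,t)|^{1/x_j},
$$

where zero weights are omitted. Therefore

$$
\delta\ge\sum_jx_j\big[F(1/x_j)+\ln2\big],\qquad
F(s)=-\gamma+2\int_0^\infty\big[e^{-st^2/4}-|J_0(t)|^s\big]\frac{dt}t. \tag{S4}
$$

Equality holds for two or four equal weights. Hence $F(2)=-\ln2$. Smyth's evaluation $\langle\ln|z_1+z_2+z_3+z_4|\rangle=7\zeta(3)/(2\pi^2)$ [14] gives $F(4)+\ln4=7\zeta(3)/\pi^2>0.852$.

We use three standard bounds on the Bessel function [15]:

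- $0\le J_0(t)\le e^{-t^2/4}$ for $0\le t\le2.4$;
- $1-J_0(t)^2\le t^2/2$ for all $t$;
- $J_0(t)^2\le\min\{0.163,\,2/(\pi t)\}$ for $t\ge2.4$.

With $t_*=2/(0.163\pi)$, the last one gives

$$
2\int_{2.4}^\infty J_0^4\,\frac{dt}t\le0.163^2\Big(1+2\ln\frac{t_*}{2.4}\Big)<0.053 .
$$

For $s\ge4$, it follows that $F(s)+\ln2\ge\ln2-\gamma-0.053>0.06$.

For $2\le s\le4$, consider

$$
\psi(u)=F(2+2u)+\ln(2+2u)=2\int_0^\infty\big(J_0^2-|J_0|^{2+2u}\big)\frac{dt}t .
$$

We have $\psi(0)=0$, $\psi(1)>0.852$, and

$$
\psi(2)-\psi(1)=2\int_0^\infty J_0^4(1-J_0^2)\frac{dt}t\le\int_0^\infty te^{-t^2}dt+0.053=0.553 .
$$

Since $|J_0|\le1$, we have $\psi'''\ge0$. On $[0,1]$, the function $\psi$ therefore lies above its quadratic interpolant at $0,1,2$:

$$
\psi(u)\ge0.852\,u+0.149\,u(1-u)\ge u-0.15\,u^2 .
$$

On the same interval, $\ln(1+u)\le u-0.3u^2$. Thus $F(2+2u)+\ln2\ge0.15u^2$. Every term of Eq. (S4) has $u=1/(2x_j)-1\ge m$, which completes Step 1.

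*Step 2: the linear bound.* Write $|\ell-w_1z_1|^2=1-x_1+Z$, so that $\langle Z\rangle=0$. Put $\tau=\|Z\|\le1$ and $\rho=1-x_1-x_2$. Then

$$
\tau^2=(1-x_1)^2-\sum_{j\ge2}x_j^2\ge(1-x_1)\rho,\qquad\Delta^2=m^2+4x_1\rho .
$$

In particular, $\Delta\le|m|+3\tau$ whenever $|m|\le1/3$. By Eq. (S1),

$$
\delta=\big\langle\ln[1-m+2(Z+m)_+]\big\rangle .
$$

Set $c_2=c_1^2/16$. There are three cases.

1. If $|m|\le c_2\tau$, Eq. (S3) gives $\delta\ge-2|m|+c_1\ln(1+c_1\tau/2)\ge c_1^2\tau/8\ge c\Delta$.
2. If $m>c_2\tau$, then $\rho\ge m$ gives $\tau^2\ge m/2$, so $m>c_2^2/2$. Step 1 gives $\delta\ge c\ge c\Delta$.
3. If $m<-c_2\tau$, then $\delta\ge\ln(1+|m|)\ge|m|/2$. Also $\Delta\le C|m|$, using $\Delta\le1$ when $|m|>1/3$.

This proves the lemma. ∎

## S3. Average over one relative phase

In this section, averages are over $|t|=1$. For $n\ge2$ and $|\alpha_k|,|\beta_l|\le1$, let

$$
Q=\prod_{k=1}^n(1+\alpha_kt)=\sum_{j=0}^nQ_jt^j,\qquad W=\prod_l(1+\beta_lt).
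$$

Put $q=|Q_n|=\prod_k|\alpha_k|$ and $b=\sum_l|\beta_l|$.

**Lemma 2.**

$$
\|QW\|^2\ge\frac{1+q^2}{1+Cb^{4/3}/n}+\Gamma,\qquad
\Gamma=\frac14\Big(\frac{\max_k\big||\alpha_k|^n-q\big|}{\sqrt n}-Cb\Big)_+^2 . \tag{S5}
$$

The bound $\|Q\|^2\ge1+q^2$ is Gonçalves' inequality [11]. Estimates involving the two end coefficients of a polynomial also appear in Ref. [16].

*Proof.* By continuity, we may assume $|\beta_l|<1$. Let $f=QW$ and $g=t^nW/\overline W$, so that $|g|=1$. Then

$$
\langle f\rangle=1,\qquad\langle f\bar g\rangle=\langle Q\overline Wt^{-n}\rangle=Q_n .
$$

Write $f=u+vg+h$ with $h$ orthogonal to $1$ and $g$, and put $\kappa=|\langle g\rangle|$. The Gram matrix of $1$ and $g$ has eigenvalues $1\pm\kappa$. Hence

$$
\|f\|^2\ge\frac{1+q^2}{1+\kappa}+\|h\|^2 .
$$

We first bound $\kappa$. The total variation of $\arg(1+\beta t)$ around the circle is $4\arcsin|\beta|\le2\pi|\beta|$. Integration by parts therefore gives $\kappa\le2b/n$. If $0<b\le1/4$, write $g=t^nW(t)/\prod_l(1+\bar\beta_l/t)$ and move the contour to $|t|=2b$. The denominator there has modulus at least 1/2, so $\kappa\le2e^b(2b)^n\le Cb^2/n$. In all cases $\kappa\le Cb^{4/3}/n$.

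It remains to show $\|h\|^2\ge\Gamma$. Taking $C\ge4$, we have $\Gamma=0$ for $b>1/4$. For $b\le1/4$, we have $\kappa\le1/4$, so $|u|,|v|\le2$. Also $|W|\ge1/2$ and $|1/W-1|\le Cb$. From $h/W=Q-u/W-vt^n/\overline W$ we get

$$
2\|h\|\ge\|Q-u-vt^n\|-Cb\ge\Big(\sum_{j=1}^{n-1}|Q_j|^2\Big)^{1/2}-Cb .
$$

Finally, $\sum_jQ_j(-\alpha_k)^{n-j}=0$ for each $k$. The Cauchy-Schwarz inequality then gives

$$
\big||\alpha_k|^n-q\big|\le\sqrt n\,\Big(\sum_{j=1}^{n-1}|Q_j|^2\Big)^{1/2},
$$

which completes the proof. ∎

## S4. Classical limit for large $N$

Equation (3) is trivial if a form vanishes, so normalize $\|\ell_k\|=1$. Let $R=\|\prod_k\ell_k\|^2$, and let $\delta_k$ and $\Delta_k$ be the quantities of Sec. S2 for $\ell_k$. Jensen's inequality and Lemma 1 give

$$
\ln(2^NR)\ge\sum_k\delta_k\ge0 .
$$

This proves Eq. (6). To prove Eq. (3), we may assume $\sum_k\delta_k<\ln2$, so that $\sum_k\Delta_k\le C$. Below, $N$ exceeds a sufficiently large absolute constant.

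*Step 1: dividing the inputs.* For each form, fix two inputs of largest weight and call them its leading pair. A random division of the inputs into two groups separates a given pair with probability 1/2. We can therefore fix a division that separates the leading pairs of at least $N/2$ forms. Write $\ell_k=A_k+B_k$ accordingly, and set

$$
\mu_k=\max(|A_k|,|B_k|),\qquad r_k=\min(|A_k|,|B_k|)/\mu_k .
$$

Let $\mathcal J$ be the set of $k$ whose leading pair is separated and for which $\Delta_k\le N^{-3/5}$. Its size satisfies $n\ge N/2-CN^{3/5}\ge N/3$. Define

$$
D=\sum_{k\in\mathcal J}\delta_k,\qquad\theta=\sum_{k\in\mathcal J}\Delta_k^2,\qquad
\epsilon=\max_{k\in\mathcal J}\Delta_k,\qquad Y=\sum_{l\notin\mathcal J}\Delta_l .
$$

Multiply the second group of inputs by a common uniform phase $t$. This does not change $R$. For fixed $z$,

$$
|A_k+tB_k|=\mu_k|1+\alpha_kt|\quad\text{with}\quad|\alpha_k|=r_k .
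$$

Apply Lemma 2, placing the factors with $k\in\mathcal J$ in $Q$ and the others in $W$. Thus $q=\prod_{k\in\mathcal J}r_k$ and $b=\sum_{l\notin\mathcal J}r_l$. By Eq. (S1), $\langle\ln2\mu_k^2\rangle=\delta_k$. The first term of Eq. (S5) is at most 2, so Jensen's inequality in $z$ yields

$$
\ln(2^NR)\ge\sum_k\delta_k+\langle\ln(1+q^2)\rangle-\frac CN\langle b^{4/3}\rangle+\langle\ln(1+\Gamma/2)\rangle. \tag{S6}
$$

*Step 2: forms in $\mathcal J$.* For $k\in\mathcal J$, Eq. (S1) gives $\langle\ln|A_kB_k|^2\rangle\ge\ln(x_1x_2)$, where $x_1,x_2$ are the leading weights of $\ell_k$. Since $r_k=|A_kB_k|/\mu_k^2$,

$$
\langle\ln r_k\rangle\ge\tfrac12\ln(1-\Delta_k^2)-\delta_k\ge-\Delta_k^2-\delta_k .
$$

Hence $\langle\ln q\rangle\ge-D-\theta$. By convexity of $\ln(1+e^x)$, and because $D<\ln2$,

$$
D+\langle\ln(1+q^2)\rangle\ge\ln2+\ln\cosh(D+\theta)-\theta\ge\ln2+D^2/3-\theta. \tag{S7}
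$$

*Step 3: forms outside $\mathcal J$.* Suppose $l\notin\mathcal J$ and $\Delta_l\le N^{-3/5}$. The leading pair then lies in one part, say $A_l$, which has a weight of at least 1/3. Conditioning on all other phases gives $\Pr(|A_l|<u)\le Cu$. The other part $B_l$ is independent of $A_l$, and $\|B_l\|^2\le1-x_1-x_2\le\Delta_l^2$. Therefore

$$
\Pr(r_l>u)\le\Pr(|A_l|<|B_l|/u)\le C\Delta_l/u .
$$

Integrating against $\frac43u^{1/3}du$ over $[0,1]$ gives

$$
\langle r_l^{4/3}\rangle\le C\Delta_l. \tag{S8}
$$

If instead $\Delta_l>N^{-3/5}$, then $\langle r_l^{4/3}\rangle\le1\le N^{3/5}\Delta_l$.

Hölder's inequality gives $b^{4/3}\le N^{1/3}\sum_{l\notin\mathcal J}r_l^{4/3}$. The negative term of Eq. (S6) is thus at most $CN^{-1/15}Y$ in magnitude. For large $N$ it is absorbed by $\sum_{l\notin\mathcal J}\delta_l\ge cY$. With Eq. (S7), we obtain

$$
\ln(2^{N-1}R)\ge D^2/3+cY-\theta+\langle\ln(1+\Gamma/2)\rangle. \tag{S9}
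$$

*Step 4: the remaining case.* If $D^2/3+cY\ge\theta$, the proof is complete. Otherwise $\epsilon>0$. Lemma 1 gives $\theta\le C\epsilon D$, and it follows that

$$
D\le C\epsilon,\qquad\theta\le C\epsilon^2,\qquad Y\le C\epsilon^2 .
$$

In particular $Y\le CN^{-6/5}$, so Eq. (S8) applies to every $l\notin\mathcal J$. Hence

$$
\Pr(b>\epsilon)\le CN^{1/3}\epsilon^{2/3}\le CN^{-1/15},\qquad
\langle1-q\rangle\le-\langle\ln q\rangle\le C\epsilon. \tag{S10}
$$

Choose $k\in\mathcal J$ with $\Delta_k=\epsilon$, and label its parts so that $A_k$ contains the weight $x_1$ and $B_k$ contains $x_2$. Put $a=\|A_k\|^2$ and $a'=\|B_k\|^2=1-a$. Both lie in $[1/3,2/3]$, because $4aa'\ge1-\epsilon^2$. For $Z=|A_k|^2-|B_k|^2$, we have

$$
\|Z\|^2\ge(a-a')^2+a(a-x_1)+a'(a'-x_2),
$$

$$
\epsilon^2\le(a-a')^2+4a'(a-x_1)+4a(a'-x_2)\le8\|Z\|^2 .
$$

Apply Eq. (S3) to $Z$ or $-Z$. Combine it with Eq. (S10), the bound $\langle\mu_k^2\rangle\le1$, and Markov's inequality. With probability at least $c_1/2$, the following hold together:

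$$
|Z|\ge c\epsilon,\qquad\mu_k^2\le C,\qquad1-q\le C\epsilon,\qquad b\le\epsilon .
$$

On this event, $1-r_k^2=|Z|/\mu_k^2\ge c\epsilon$. Since $\epsilon\le N^{-3/5}$,

$$
q-r_k^n\ge c\min(n\epsilon,1)-C\epsilon\ge cN^{3/5}\epsilon ,
$$

and so $\Gamma\ge cN^{1/5}\epsilon^2$. Because $0\le\Gamma\le1$ always, the last term of Eq. (S9) is at least $cN^{1/5}\epsilon^2$. For large $N$ this exceeds $\theta\le C\epsilon^2$. Thus $R\ge2^{1-N}$, which proves Eq. (3).

## S5. Bounds for laser and thermal inputs

Let $U$ be unitary and $\langle I_j\rangle=1$.

*Thermal light.* Independent, identical Gaussian amplitudes are invariant in distribution under $U$, so $P^{\rm id}=1$. By AM-GM,

$$
P^{\rm dist}\le\Big\langle\Big(\frac1N\sum_jI_j\Big)^N\Big\rangle=\prod_{i=0}^{N-1}\Big(1+\frac iN\Big)\le e^{N\int_0^1\ln(1+x)dx}=(4/e)^N .
$$

*Laser light.* Here $P^{\rm dist}=1$. Write $\prod_k\ell_k=\sum_{\boldsymbol s}c_{\boldsymbol s}\prod_jz_j^{s_j}$. The numbers $|c_{\boldsymbol s}|^2\prod_js_j!$ are the photon-number probabilities of the normalized state $\prod_k(\sum_ju_{kj}\hat a_j^\dagger)|0\rangle$. Denoting their expectation by $\mathbb E$,

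$$
P^{\rm id}=\mathbb E\prod_j\frac1{s_j!}\ge\exp\Big(-\sum_j\mathbb E\ln s_j!\Big). \tag{S11}
$$

Fix $j$, and put $s=s_j$ and $v_k=|u_{kj}|^2$, so that $\sum_kv_k=1$. Applying $\hat a_j^r$ to the state shows that the $r$th factorial moment of $s$ is $(r!)^2e_r(v)$, where $e_r$ is the elementary symmetric polynomial. This gives $\mathbb Es=1$ and the known generating function [17]

$$
G(x)=\mathbb E(1-x)^s=\sum_r(-x)^r\,r!\,e_r(v).
$$

We claim that $G(x)\le1/(1+x)$ for $0\le x\le1$. Among the $v$ on the simplex that maximize $G(x)$, choose one with the fewest nonzero entries. When two nonzero entries vary with a fixed sum, $G$ is an affine function of their product. Its slope must be positive, since otherwise one entry could be set to zero. Hence all nonzero entries equal $1/m$ for some $m$.

For this $v$, the numbers $h_r=r!\,e_r(v)$ obey $h_{r+1}=(1-r/m)h_r$. It follows that

$$
(1+x)G(x)=1+\frac{x^2}mG'(x).
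$$

This $v$ is realized by the $m$-port DFT, so $G(x)$ is again of the form $\mathbb E(1-x)^s$. Thus $G'\le0$ on $[0,1]$, which proves the claim.

The function $1/(1+x)$ is the corresponding generating function of the geometric distribution $\Pr(s\ge r)=2^{-r}$, which also has mean 1. Now use

$$
\ln s!=\int_0^\infty\Big[se^{-t}-\frac{1-e^{-st}}{e^t-1}\Big]\frac{dt}t .
$$

The claim with $x=1-e^{-t}$ shows that $\mathbb E\ln s!$ is at most its geometric value, $\sum_{r\ge2}2^{-r}\ln r=\ln\sigma$. Equation (S11) then gives Eq. (7).

## S6. Independent noise with the optimal rate

Let $n=N-2\ge2$ and $\xi=e^{2\pi i/n}$. Let $e_1,e_2$ be the first two coordinate vectors, and define

$$
f_1=\frac{(0,0,1,\ldots,1)^T}{\sqrt n},\qquad f_2=\frac{(0,0,1,\xi,\ldots,\xi^{n-1})^T}{\sqrt n},
$$

$$
U=\mathbb 1-\sum_{i=1,2}(e_i-f_i)(e_i-f_i)^\dagger .
$$

This matrix is unitary and exchanges $e_i$ with $f_i$. Each $I_j$ is independently 1 with probability $p=(2N^5e^{2\sqrt N})^{-1}$ and 0 otherwise.

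Keeping only the shots in which inputs 1, 2 and 3 are on gives

$$
P^{\rm dist}\ge p^3n^{-2}(2/n)^n .
$$

To bound $P^{\rm id}$, consider a shot in which $m$ of the inputs $3,\ldots,N$ are on. If $m=0$, output 1 is dark and the shot contributes nothing.

For $m\ge1$, put $b_i=a_i-f_i^\dagger a$, so that $|b_i|\le1+m/\sqrt n$. At a port $k\ge3$ whose input is off, the output amplitude is $(b_1+\xi^{k-3}b_2)/\sqrt n$. With products taken over $k\ge3$,

$$
\prod_{k\ {\rm off}}(1-\xi^{k-3}t)=\frac{1-t^n}{\prod_{k\ {\rm on}}(1-\xi^{k-3}t)} .
$$

This polynomial has degree $n-m<n$. Its coefficients are therefore bounded in modulus by those of $(1-t)^{-m}$, and their moduli sum to at most $\binom nm\le n^m$. Hence

$$
\prod_{k\ {\rm off}}|b_1+\xi^{k-3}b_2|\le n^m(1+m/\sqrt n)^n\le n^me^{m\sqrt n}.
$$

Each of the other $m+2$ output intensities is at most $N$. The product of all output intensities is thus at most $N^2n^{-n}(N^4e^{2\sqrt N})^m$.

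A given $m$ occurs with probability at most $(Np)^m$, so $P^{\rm id}\le N^2n^{-n}\sum_{m\ge1}2^{-m}=N^2n^{-n}$. We conclude that

$$
\eta\le32\,N^{19}e^{6\sqrt N}\,2^{-N},
$$

which is Eq. (8).

## S7. Fixed noise in Haar-random circuits

Choose $\epsilon\in(0,1)$ with $e^{-\gamma+4\epsilon}<\lambda$. For unit vectors $y\in\mathbb C^N$ and $0<h<1$, define

$$
L(y)=\frac1N\sum_k\ln(h^2+N|y_k|^2).
$$

This function is $(1/h)$-Lipschitz. Its mean over the sphere tends to $\int_0^\infty e^{-x}\ln(h^2+x)\,dx$. Fix $h$ so that this limit is below $-\gamma+\epsilon$.

We use the standard concentration and net argument [18]. For a fixed unit vector $y$ and large $N$, Lévy's inequality gives

$$
\Pr_U[L(Uy)>-\gamma+2\epsilon]\le2e^{-c\epsilon^2h^2N}.
$$

The unit vectors with at most $\alpha N$ nonzero entries have an $\epsilon h$-net of size at most $\binom N{\lfloor\alpha N\rfloor}[3/(\epsilon h)]^{2\alpha N}$. Fix $\alpha>0$ small enough that the union bound over this net tends to zero. With probability tending to one, all such vectors then satisfy

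$$
\prod_kN|(Uy)_k|^2\le e^{(-\gamma+3\epsilon)N}. \tag{S12}
$$

Let $K$ be the number of active inputs, and put

$$
\pi_K=\binom NKp^K(1-p)^{N-K}(K/N)^N .
$$

Let $\pi_*$ be the largest $\pi_K$, attained at $K=K_*$. Since $\pi_K$ increases up to the binomial mode, $K_*\ge\lfloor pN\rfloor$. Fix $p\le1/2$ with $8p^{\alpha/2}/\alpha\le1/2$. Taking $K=\lceil\alpha N/2\rceil$ shows that $\pi_*\ge p^{\alpha N/2+1}(\alpha/4)^N$.

By AM-GM, the product of the output intensities never exceeds 1. Shots with $K>\alpha N$ therefore contribute at most $2^Np^{\alpha N}\le2^{-N}\pi_*/p$ to $P^{\rm id}$. Applying Eq. (S12) to the other shots and using $e^{-\gamma}>1/2$,

$$
P^{\rm id}\le(N+1/p)\,\pi_*\,e^{(-\gamma+3\epsilon)N}. \tag{S13}
$$

For $P^{\rm dist}$, keep only the shots with $K=K_*$. Jensen's inequality gives $P^{\rm dist}\ge\pi_*e^{-\Theta}$, where

$$
\Theta=-\sum_k\Big\langle\ln\Big(\frac N{K_*}\sum_{j\in S}|u_{kj}|^2\Big)\Big\rangle_S
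$$

and $S$ is a uniformly random set of $K_*$ inputs. AM-GM shows that $\Theta\ge0$, and $\Theta=0$ if $K_*=N$.

For $K_*<N$, the sum $\sum_{j\in S}|u_{kj}|^2$ has the ${\rm Beta}(K_*,N-K_*)$ distribution under Haar measure. Its mean logarithm is

$$
-\sum_{i=K_*}^{N-1}\frac1i\ge\ln\frac{K_*}N-\frac1{K_*}.
$$

The Haar mean of $\Theta$ is thus at most $N/K_*$, which stays bounded as $N\to\infty$. By Markov's inequality, $\Theta\le\epsilon N$ with probability tending to one. Together with Eq. (S13), this gives

$$
\eta\le(N+1/p)\,e^{(-\gamma+4\epsilon)N}\le\lambda^N
$$

for large $N$, which proves Eq. (10).
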